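# Additive prophet inequalities under order selection: the sharp constant for diffuse families and a nearly sharp general bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gambler inspects independent $[0,1]$-valued variables in an order of her choice and may keep one of them. We study how far her optimal expected reward can fall below the expected maximum. For a prescribed order the largest shortfall is $1/4$. For identically distributed variables it approaches $d=0.11126\ldots$, which is therefore a lower bound under order selection. The recently established sharp ratio inequality reduces the upper bound only to about $0.225$. We prove that the shortfall never exceeds $0.12$. We also prove that it never exceeds $d$ itself, provided that no single variable is the maximum with probability above an absolute constant. For such families the i.i.d. constant is exact. Whether this proviso can be removed remains open. The proofs use a convexity invariant for arrival probabilities and a reallocation of inspection times among unequal variables.

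*AMS subject classifications.* Primary 60G40; secondary 62L15.

*Key words and phrases.* Additive regret, arrival-time design, Hill–Kertz constant, optimal stopping, order selection, prophet inequality.

## 1. Introduction and motivation

Many selection problems, such as hiring or selling at posted prices, require an irrevocable decision on each offer as it is seen. The cost of deciding sequentially is measured by comparing the optimal expected reward $V$ with the expected maximum $M$, the reward of a prophet. Two comparisons are classical. One bounds the ratio $M/V$ for nonnegative offers. The other bounds the difference $M-V$ for offers in $[0,1]$.

For independent offers in a prescribed order, the sharp bounds are $M\le 2V$ [8] and $M-V\le 1/4$ [5]. For i.i.d. offers, Hill and Kertz [6] found the sharp constants at each horizon. These tend to $1.3415$ and $0.111$, respectively [7]; see also [2] for Poisson arrivals. Hill [4] introduced the intermediate model in which the offers have different laws but the gambler selects their order. Ordering is useless for i.i.d. offers, so the i.i.d. constants are the best that could hold in this model.

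For the ratio, the question has been settled. Following work on large markets [1, 10] and the arrival-time method of [11, 3], Peng and Tang [12], Singhal [13] and Li [9] proved that order selection attains the i.i.d. constant $1.3415$. For the difference, we know of no bound better than the one obtained by combining this with $M\le 2V-V^2$ [4], namely $M-V\le0.225$. The ratio theorem is not sharp enough here because its extremal offers are unbounded.

This paper aims to close that gap. Let $D$ be the supremum of $M-V$ under order selection, and let $d$ be the limiting i.i.d. constant. We prove that

$$0.11126\ldots=d\le D\le 0.12,$$

and that the supremum equals $d$ over all families in which no offer is too likely to be the best. The latter is an exact inequality for finite families, with no error term. We do not prove that $D=d$.

Section 2 fixes the notation. Section 3 adapts the arrival-time method to additive loss. Section 4 gives the general bound, and Section 5 gives the sharp bound for diffuse families. Section 6 discusses restrictions and connections, and Section 7 concludes. All proofs are collected in the Supplement that follows Section 7.

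## 2. Mathematical setting

Let $X_1,\dots,X_n$ be independent and $[0,1]$-valued, with known distribution functions $F_i$. Put $M=E\max_iX_i$. Let $V$ be the largest expected reward over all orders of inspection and all stopping rules. The *winning probability* $\mu_i$ is the probability that $X_i$ is the maximum, with ties broken uniformly at random. Thus $\sum_i\mu_i=1$. Write $\mu=\max_i\mu_i$.

For upper bounds we may assume that $n\ge2$ and that each $F_i$ increases continuously and strictly from $0$ to $1$. Indeed, replace $X_i$ by $(1-\varepsilon)X_i+\varepsilon\xi_i$, with independent uniform $\xi_i$, and then with probability $\varepsilon$ by a fresh uniform variable. As $\varepsilon\to0$, the quantities $M$, $V$ and $\mu_i$ converge to their original values.

For $0<w<1$, let $x_i(w)$ solve $\prod_{j\ne i}F_j(x)=w$, and set

$$p_i(w)=P\{X_i>x_i(w)\},\qquad e_i(w)=E[X_i;\,X_i>x_i(w)].$$

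We call $(i,w)$ a *piece*. It stands for inspecting $X_i$ with threshold $x_i(w)$. The *profile* $p_i$ decreases continuously to $p_i(1-)=0$. Conditioning on the largest rival of $X_i$ gives

$$M=\sum_i\int_0^1e_i,\qquad \mu_i=\int_0^1p_i,\qquad 0\le e_i\le p_i,\qquad wp_i(w)\le\mu_i. \tag{2.1}$$

Let $N(t)=\log(1/t)$ and $K(t)=t(1+N(t))$, so that $K'=N$. For $c\in(0,1)$, let $y$ solve $K(y)=1-c$, and define

$$\sigma=c+K,\qquad u=1/\sigma,\qquad \rho(w)=\int_0^{w\wedge y}u,\qquad U(w)=\int_0^{w}u^2 .$$

As $c$ increases, $\rho(y)$ decreases continuously from $\infty$ to $0$. The constant $d=0.11126\ldots$ is the value of $c$ for which $\rho(y)=1$.

## 3. Revisiting the arrival-time method

### 3.1. Plans and loads

We let the clock run downward, so that larger times are inspected first.

**Definition 3.1.** A *plan* assigns measurably to each piece $(i,w)$ a random time $\tau_i(w)\in\mathbb R\cup\{\dagger\}$, whose law has a density on $\mathbb R$. The symbol $\dagger$ means that the piece is dropped. The *loss* and the *survival function* of the plan are

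$$\ell=\sum_i\int_0^1p_i(w)P\{\tau_i(w)=\dagger\}\,dw,\qquad S(t)=1-\sum_i\int_0^1p_i(w)P\{\tau_i(w)\in(t,\infty)\}\,dw .$$

We require $\ell>0$; note that $S\ge\ell$. Put $m_i(w)=E[1/S(\tau_i(w));\,\tau_i(w)\neq\dagger]$. The *load* of $X_i$ is $r_i(1)$, where

$$r_i'=(1-p_ir_i)\,m_i,\qquad r_i(0)=0. \tag{3.1}$$

The load bounds the probability with which $X_i$ must be scheduled in order to carry out the plan. The next result is an additive version of the construction in [11, 3]. Properties like those in its second sentence also appear in [9].

**Proposition 3.1.** *If every load is at most $1$, then $M-V\le\ell$. Moreover, replacing $m_i$ by $\tilde m_i$ in (3.1) raises the load by at most $\int(\tilde m_i-m_i)_+$.*

### 3.2. The baseline plan

Let $T_i(w)$ be uniformly distributed on $[w(1-p_i(w)),\,w]$. The *baseline plan* with parameter $c$ uses the time $T_i(w)$ when $T_i(w)\le y$, and drops the piece otherwise.

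**Proposition 3.2.** *For every measurable $\Psi\ge0$,*

$$\sum_i\int_0^1p_i(w)\,E\Psi(T_i(w))\,dw=\int_0^1\Psi(t)N(t)\,dt. \tag{3.2}$$

*Hence the baseline plan has $\ell=c$ and $S=\sigma$ on $[0,y]$, and*

$$m_i(w)=\frac{\rho(w)-\rho\big(w(1-p_i(w))\big)}{w\,p_i(w)}. \tag{3.3}$$

The survival function is thus the same for every family, and each load depends only on the variable's own profile.

## 4. An additive bound for arbitrary families

Suppose that $\kappa=1-\rho(y)>0$, and put $q=\rho+\kappa$. Let $r$ solve (3.1) and (3.3) for a profile $p$. We first control $r$ up to $y$.

**Proposition 4.1.** *If $c=0.12$, then $\kappa>0$ and $r\le q$ on $[0,y]$.*

Pieces with $w>y$ are only partly dropped, and they also add to the load. They are handled by an invariant stating that a certain line stays above a convex function.

**Proposition 4.2.** *If $\kappa>0$ and $r\le q$ on $[0,y]$, then $r(1)\le1$.*

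Propositions 3.1, 3.2, 4.1 and 4.2 together give the first main result.

**Theorem 4.1 (General bound).** *Every finite family of independent $[0,1]$-valued variables satisfies $M-V\le0.12$.*

## 5. The sharp constant for diffuse families

### 5.1. A margin at the i.i.d. constant

Now take $c=d$, so that $\kappa=0$ and there is no spare load. Define

$$\Phi(w)=\tfrac12\big[\rho(w)(1-\rho(w))-wu(w)\big]\quad(0<w\le y),\qquad \Phi(w)=0\quad(y<w\le 1).$$

To first order, a downward step of the profile at $w$ changes the load by $\Phi(w)$ times the size of the step. Since $\Phi$ is positive near $0$, some variables are overloaded. The following average, however, has the favorable sign.

**Proposition 5.1.** *The number $\gamma=-\frac12\int_0^y\Phi(w)\,dw/w$ is positive.*

### 5.2. Reallocating inspection times

Moving a piece earlier lowers its owner's load but obstructs the other variables. The obstruction is proportional to the acceptance probability of the piece. An overloaded variable has a large acceptance probability for small $w$ and a comparatively small one for intermediate $w$. It can therefore advance its intermediate pieces and compensate the others by delaying its late ones, in the manner of Smith's ratio rule [14]. Proposition 5.1 ensures that this trade leaves a net gain.

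**Theorem 5.1 (Sharp bound).** *There is an absolute constant $\mu_0>0$ such that $M-V\le d$ for every finite family of independent $[0,1]$-valued variables with $\mu<\mu_0$.*

In particular, $M-V\le d$ whenever each distribution in the family occurs more than $1/\mu_0$ times.

### 5.3. An extremal example

The next example is the limiting form of the extremal laws in [6, 7]. We include it to identify the constant.

**Proposition 5.2.** *There are i.i.d. families of size $n$, hence with $\mu=1/n$, for which $M-V\to d$. Thus $D\ge d$, and the constant in Theorem 5.1 cannot be lowered.*

## 6. Restrictions and connections

### 6.1. On the restriction to diffuse families

We have not made $\mu_0$ explicit. The proof of Theorem 5.1 linearizes the load in the profile, and this loses too much for large variables. The baseline plan alone cannot give $D=d$. A profile close to $1$ on $(0,0.1)$ and close to $0$ afterward, which corresponds to a nearly certain offer, has a load that numerically exceeds $\rho(y)$ by about $0.03$.

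### 6.2. Connections to the ratio problem

The baseline plan distributes each variable's stopping probability over time in the same way as the kernel $K_0$ of Peng and Tang [12]. They analyze that kernel for the ratio and then perturb it to improve their guarantee. The proofs in [9, 13] instead balance the loads through auxiliary weights. In those papers the prophet's selection probabilities are all scaled by one factor, whereas here a part of them is dropped. What we add is the analysis of this truncated plan, through the convexity invariant of Proposition 4.2 and the reallocation behind Theorem 5.1.

## 7. Summary and concluding remarks

Choosing the order reduces the worst additive loss from $1/4$ to a number between $0.1112$ and $0.12$. For diffuse families the worst loss is exactly the i.i.d. constant. Any family with $M-V>d$ must therefore contain an offer that wins with probability at least $\mu_0$, and its excess over $d$ is less than $0.009$. We conjecture that no such family exists.

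## Supplement: Proofs

We use two elementary facts. First,

$$(wu)'=u(1-wNu)=u^2(c+w)>0. \tag{S.1}$$

Second, the mean of $\sigma$ on $[0,w]$ is $\sigma(w)-w(N/2+1/4)$. Jensen's inequality therefore gives

$$wu/\rho\le 1-wu\,(N/2+1/4),\qquad 0<w\le y. \tag{S.2}$$

### Proof of Proposition 3.1

Let $\nu_i(dw,dt)=p_i(w)S(t)^{-1}P\{\tau_i(w)\in dt\}\,dw$ on $(0,1)\times\mathbb R$. Let $A_i(t)$ be its mass at times above $t$. The $A_i$ are continuous, and $\sum_iA_i=-\log S$.

Consider the measure $e^{-A_i(t)}p_i(w)^{-1}\nu_i(dw,dt)$. Under $\nu_i$, both $A_i(t)$ and $\tilde A_i(w)=\int_w^1p_im_i$ are uniformly distributed on the same interval. Both $e^{-\tilde A_i}$ and $1/p_i$ increase with $w$. By the rearrangement inequality, the total mass of the measure is at most

$$\int_0^1 m_i e^{-\tilde A_i}=r_i(1)\le1.$$

Draw for each $i$, independently, a label $(w,t)$ from this measure, and skip $X_i$ with the remaining probability. Inspect in decreasing order of $t$, and accept the first variable that exceeds its threshold $x_i(w)$.

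The probability that $X_j$ has a time above $t$ and exceeds its threshold is $1-e^{-A_j(t)}$. Given its label, $X_i$ is therefore reached with probability $\prod_{j\ne i}e^{-A_j(t)}=S(t)e^{A_i(t)}$. By (2.1), the expected reward is

$$\sum_i\int_0^1e_i(w)P\{\tau_i(w)\ne\dagger\}\,dw\ \ge\ M-\ell.$$

Given the labels, the order is fixed, so this reward is at most $V$.

For the last assertion, drop the index. Since $p$ decreases, any solution of (3.1) satisfies $0\le pr\le1$. The claim now follows from

$$(\tilde r-r)'=(1-p\tilde r)(\tilde m-m)-pm(\tilde r-r).\qquad\square$$

### Proof of Proposition 3.2

Let $F=\prod_jF_j$, fix $t\in(0,1)$, and put $x=F^{-1}(t)$. Since $w(1-p_i(w))=F(x_i(w))$, the time $t$ lies in the range of $T_i(w)$ exactly when $t\le w\le t/F_i(x)$.

The contribution of $X_i$ to the density on the left of (3.2) is thus $\int_t^{t/F_i(x)}dw/w=-\log F_i(x)$. These contributions sum to $N(t)$.

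It follows that $\ell=1-K(y)=c$ and $S(t)=1-K(y)+K(t)=\sigma(t)$. Averaging $u$ over the retained range of $T_i(w)$ gives (3.3). $\square$

### Proof of Proposition 4.1

Put $a(w)=\rho(w)/w$ and $I(w)=\int_0^wa$.

*Step 1: numerical input.* For $c=0.12$ we have $y=0.5520$ to four decimals, and

$$0.310<\rho(0.08)<0.314,\qquad \rho(0.1)<0.361,\qquad I(0.08)<0.419,$$

$$0.647<\int_{0.08}^yu<0.652,\qquad \int_{0.1}^yu<0.605 .$$

These bounds are obtained on the partition $0,\,0.005,\,0.01,\,0.02,\,0.04,\,0.08,\,0.1,\,0.2,\,0.3,\,0.4,\,y$.

For the lower bounds, apply Jensen's inequality on each cell, using $\int_0^tK=t^2(3/4+N/2)$. The sums are $0.3111$ and $0.6480$.

For the upper bounds, note that $\sigma'=N$ is completely monotone on $(0,1)$. Hence so are $u$ and $a(w)=\int_0^1u(wx)\,dx$ on $(0,y)$, and Simpson's rule overestimates their integrals. The Simpson sums for $\rho(0.08)$, $\rho(0.1)$, $I(0.08)$ and the last two integrals are approximately $0.3132$, $0.3601$, $0.4185$, $0.6509$ and $0.6039$.

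In particular, $0.034<\kappa<0.043$.

*Step 2: two extreme profiles.* For $w\le y$, $1/m$ is the harmonic mean of $\sigma(w(1-px))$ over $x\in[0,1]$. Both $\sigma$ and the harmonic mean are concave, so $1/m\ge(1-p)/u+p/a$. Since $1-pr=(1-p)+p(1-r)$, we obtain

$$r'\le\max\{u,\ (1-r)a\}. \tag{S.3}$$

*Step 3: a single crossing.* Put $r_0=1-e^{-I}$ and $G=I+\log(1-q)$. Then $r_0\le q$ exactly when $G\le0$. The derivative $G'=a-u/(1-q)$ has the sign of $-g$, where $g=wu-\rho(1-q)$.

Suppose that $w\ge0.025$ and $g(w)\ge0$. Then (S.2) gives $2q\ge wNu+wu/2$. Also $wu/2>0.05>\kappa$. Hence, by (S.1),

$$g'=u(2q-\kappa-wNu)>0.$$

So $G'$ changes sign at most once on $[0.025,y)$, and only from positive to negative.

Step 1, with $u(0.08)<2.488$ and $u(0.1)>2.22$, gives $G'(0.08)>0>G'(0.1)$. The sign change therefore occurs at some $b\in(0.08,0.1)$.

On $[0.08,0.1]$ the function $a$ decreases. So does $u/(1-q)$, because $1/(1-q)<N$ there. Thus $G'<0.314/0.08-2.22/0.605<0.26$ on this interval, and

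$$G(b)<0.419+\log0.652+0.02\cdot0.26<0.$$

Consequently $r_0\le q$ on $[0.025,b]$.

*Step 4: comparison.* We claim that $(1-r_0)a\ge u$ on $(0,b]$. On $[0.025,b]$ this follows from $r_0\le q$ and $G'\ge0$. For $w\le0.025$ we have $\sigma/c<2<N/2+1/4$, so (S.2) gives $r_0\le w/c\le1-u/a$.

Thus $r_0$ satisfies (S.3) with equality on $[0,b]$, and $r\le r_0$ there. Moreover, $r_0-\rho$ is nondecreasing on $[0,b]$ and is at most $\kappa$ at $b$. Hence $r\le q$ on $[0,b]$.

On $[b,y]$ we have $(1-q)a\le u$. So $q$ satisfies (S.3) with equality there, and $r\le q$ persists. $\square$

### Proof of Proposition 4.2

*Step 1: a convex function.* Put $g=wu-q(1-q)$ on $(0,y]$. Then $g(0+)<0<g(y)$. If $g(w)\ge0$, then $1-q\le wu/\rho$, and (S.1) and (S.2) give $g'=u(2q-wNu)>0$. So $g$ has a single zero $w_1$.

The derivative of $\Omega=q/(w(1-q))$ has the sign of $g$. Hence $\Omega$ attains its minimum $\omega$ at $w_1$. Define $\hat q(w)=\omega w/(1+\omega w)$ for $w\le w_1$, and $\hat q=q$ for $w\ge w_1$. Then $\hat q$ is continuous, $\hat q\le q$, and $\hat q=1$ on $[y,1]$. Let

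$$J(w)=\exp\int_0^w\hat q(t)\,dt/t.$$

This function is $C^1$. It equals $1+\omega w$ on $[0,w_1]$, satisfies $J''=Jg/w^2\ge0$ on $(w_1,y)$, and is proportional to $w$ on $[y,1]$. So $J$ is convex.

*Step 2: the invariant.* By approximation we may suppose that, on $[w_1,1]$, the profile is a nonincreasing step function with values in $(0,1)$ and last value below $1-y$. We claim that for $w\ge w_1$,

$$(1-pr)\,J(w)\ \ge\ J\big(w(1-p)\big),\qquad p=p(w),\ r=r(w). \tag{S.4}$$

At $w_1$, this follows from $r\le q(w_1)=\omega w_1/(1+\omega w_1)$ and the linearity of $J$ on $[0,w_1]$.

On an interval where $p$ is constant, (3.1) and (3.3) give

$$\frac{d}{dw}\log(1-pr)=-\frac{q(w)-q(w(1-p))}{w}\ \ge\ -\frac{\hat q(w)-\hat q(w(1-p))}{w}=\frac d{dw}\log\frac{J(w(1-p))}{J(w)} .$$

So (S.4) is preserved along the interval.

At a downward step of $p$, the values of $w$ and $r$ are fixed. The left side of (S.4) is affine in $p$, the right side is convex in $p$, and the two agree at $p=0$. The inequality therefore persists when $p$ decreases.

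Finally, at $w=1$ we have $J(1-p)=(1-p)J(1)$. Then (S.4) reads $r(1)\le1$. $\square$

### Proof of Proposition 5.1

It suffices to show that $h=2wu-\rho$ is positive on $(0,y]$. In that case

$$\int_0^y\rho(1-\rho)\,\frac{dw}w<\int_0^y2u(1-\rho)=1=\int_0^yu,$$

which is the assertion.

We have $h(0)=0$ and $h'=u^2\,(d-w(N-1))$, with $0.11<d<0.12$. The function $w(N-1)$ is below $0.06$ on $(0,0.02]$, below $0.11$ outside $(0.06,0.23)$, and at most $e^{-2}<0.136$ everywhere. Thus $h>0$ on $(0,0.02]$, and beyond that point

$$h\ \ge\ 0.05\int_0^{0.02}u^2-0.026\int_{0.06}^{0.23}u^2 .$$

The mean of $\sigma$ on $[0,0.02]$ is below $0.175$, so the first integral exceeds $0.65$ by Jensen's inequality. Since $u^2=-u'/N$, the second integral is at most $(u(0.06)-u(0.23))/N(0.23)<1.03$. Hence $h>0$. $\square$

### Proof of Theorem 5.1

Take $c=d$ and $B=2/d^2$.

*Step 1: fixed choices.* For $s\in(0,1/e)$ and a smooth $f$ with compact support in $(s,y)$, put

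$$\hat\Phi(w)=B\int_0^{w\wedge s}K+\int_0^wf .$$

We choose $s$, $f$ and $\eta>0$ so that

$$\frac{8B}{d}\int_0^sN^2\le\frac\gamma4,\qquad \hat\Phi\ge\Phi+\tfrac12\rho(s)^2+2\eta\ \text{ on }[s,1],\qquad\int_s^y fN\le-\gamma. \tag{S.5}$$

To see that this is possible, note first that

$$\Phi(s)+\tfrac12\rho(s)^2=\tfrac12(\rho(s)-su(s))\le \frac{sK(s)}{2d^2}<\hat\Phi(s).$$

We may therefore take $\hat\Phi$ to exceed $\Phi+\frac12\rho(s)^2$ by an arbitrarily small amount on $[s,1]$, except on short intervals next to $s$ and $y$, where it remains bounded. Integration by parts gives

$$\int_s^yfN=\hat\Phi(y)N(y)-\hat\Phi(s)N(s)+\int_s^y\hat\Phi\,\frac{dw}w .$$

By Proposition 5.1, this can be made arbitrarily close to $-2\gamma$ by taking $s$ small.

From now on, $C$ denotes constants depending only on these choices. The symbol $o(1)$ denotes quantities that tend to $0$ with $\mu$, uniformly over families and indices.

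*Step 2: the plan.* Define

$$\Lambda_i=B\int_0^sp_iK+\int_s^yp_if,\qquad \alpha_i=\frac2\gamma\big(\Lambda_i-\eta p_i(s)\big)_+\le C\mu .$$

Draw $T=T_i(w)$ as in the baseline plan, and drop the piece if $T>y$. If $T\le s$, then with probability

$$\pi_i(T)=\min\{1,\,8B\alpha_iN(T)\}$$

postpone the piece to a time uniform on $[-1,0]$. In all other cases use the time

$$\psi_i(T)=T-\alpha_if(T)\sigma(T)^2.$$

For small $\mu$, $\psi_i$ is an increasing diffeomorphism of $[0,y]$ that fixes every point outside the support of $f$. The loss is still $d$, so $S\ge d$.

On $[0,y]$ write $S=\sigma+Z$ and $Z=\sum_iZ_i$, where $Z_i$ is the change caused by moving the pieces of $X_i$. On $[0,s]$ each $Z_i$ is nonnegative and nonincreasing. By (3.2), $|Z|\le C\max_i\alpha_i\le C\mu$.

*Step 3: the moves do no harm in aggregate.* We show that

$$\int_0^y\frac{dt}{S(t)}\le1. \tag{S.6}$$

Moving a piece from $T$ to $\tau$ adds $p_i(w)\,[U(T)-U(\tau\vee0)]$ to $\int Z_iu^2$.

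For postponed pieces we use $U(T)\ge T$, $\pi_i(T)\ge\pi_i(w)$, $ET\ge w/2$ and $K\le2wN$ on $(0,s]$. These give

$$\int_0^sZ_iu^2\ \ge\ \frac12\int_0^sp_i\,w\,\pi_i\,dw\ \ge\ 2\alpha_iB\int_0^sp_iK-o(1)\alpha_i^2 .$$

The error term comes from the set where $\pi_i=1$, whose length is $e^{-1/(8B\alpha_i)}$.

For the other pieces, $U(T)-U(\psi_i(T))=\alpha_i(f(T)+o(1))$. Also $|T-w|\le\mu$ by (2.1), and only pieces with $w\ge s$ move. Hence

$$\int_s^yZ_iu^2=\alpha_i\Big(\int_s^yp_if+o(1)p_i(s)\Big),\qquad\int_s^y|Z_i|\le C\alpha_ip_i(s).$$

Now $1/S\le u-\frac12Zu^2$ on $[0,s]$, and $1/S\le u-Zu^2+o(1)|Z|$ on $[s,y]$. Therefore

$$\int_0^y\frac{dt}S\le1-\sum_i\alpha_i\big[\Lambda_i-o(1)p_i(s)-o(1)\alpha_i\big].$$

Whenever $\alpha_i>0$ we have $\Lambda_i=\eta p_i(s)+\gamma\alpha_i/2$. So (S.6) holds for small $\mu$.

*Step 4: the gain from a variable's own moves.* Fix $i$ and drop the index. Let $v=1/(S\circ\psi)$ on $(0,y]$ and $v=0$ beyond $y$. Put $\rho_v(w)=\int_0^wv$. Then $v=u+o(1)$ uniformly on $(0,y]$.

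Since $(\psi^{-1})'-1=O(\alpha)$ and $1/S=u+o(1)$,

$$\rho_v(y)-\int_0^y\frac{dt}S=\int_0^y\frac{(\psi^{-1})'-1}{S}=\int_0^y(u\circ\psi-u)+o(1)\alpha=\alpha\Big(\int_s^y fN+o(1)\Big).$$

By (S.5) and (S.6),

$$\rho_v(y)\le1-\alpha(\gamma-o(1)). \tag{S.7}$$

*Step 5: a linear bound on the load.* Let $r$ solve (3.1) with $m(w)=Ev(T(w))$. This ignores, for the moment, the extra cost of the variable's own postponements. We prove that, for small $\mu$,

$$r(1)\le\rho_v(y)+\Lambda-\eta p(s). \tag{S.8}$$

Write $r(1)=\int m-\int pmr$. For $0<z<1$, let $w(z)$ be the length of the interval $\{w: p(w)>z\}$.

Put $I_v(W)=\int_0^W\rho_v(t)\,dt/t$. For a profile equal to $z$ on $(0,W)$,

$$\int_0^Wm=\frac{I_v(W)-I_v(W(1-z))}z.$$

This tends to $\rho_v(W)$ as $z\to0$. By Taylor's formula, its derivative in $z$ is

$$R(W,z)=\frac1{z^2}\int_{W(1-z)}^W(W-t)\,\frac{\rho_v(t)-tv(t)}{t^2}\,dt .$$

Summation by parts for step profiles, followed by approximation, gives

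$$\int_0^1m=\rho_v(y)+\int_0^1R(w(z),z)\,dz,$$

where $R(0,z)=0$. We bound $R$ at $W=w(z)$ in two ranges.

Suppose that $W<s$. Since $Z$ is nonincreasing on $[0,s]$, we have $v(t')-v(t)\le K(t)/d^2$ for $t'<t\le s$. Thus $\rho_v(t)-tv(t)\le t^2(1+N(t))/d^2$, and

$$R(W,z)\le\frac{W^2}{d^2}\int_0^1x\Big(1+N(W)+\log\frac1{1-x}\Big)dx\le B\int_0^WK=\hat\Phi(W).$$

Suppose next that $W\ge s$. These values of $z$ form an interval of length $p(s)$, and $Wz\le\mu$. Hence $R\le\frac12(\rho(W)-Wu(W))+o(1)$ if $W\le y$, and $R\le\frac12+o(1)$ if $W>y$.

On $(0,y]$ we have $m\ge u-o(1)$. Since $\int pm\le\mu/d$, we also have $r\ge\rho-o(1)$ there. Consequently

$$\int_0^1pmr\ \ge\ \int_s^yp\,(u\rho-o(1))=\int_{w(z)\ge s}\Big[\tfrac12\rho(w(z))^2-\tfrac12\rho(s)^2-o(1)\Big]dz .$$

Subtracting, the total integrand for $w(z)\ge s$ is at most $\Phi(w(z))+\frac12\rho(s)^2+o(1)$. By (S.5), this is at most $\hat\Phi(w(z))-\eta$ for small $\mu$. Since $\int_0^1\hat\Phi(w(z))\,dz=\Lambda$, (S.8) follows.

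*Step 6: postponements and conclusion.* Postponement raises $m(w)$ by at most $d^{-1}E[\pi(T(w));\,T(w)\le s]$. We have $P\{T(w)\le t\}\le\min(1,t/w)$, so

$$\int_0^1P\{T(w)\le t\}\,dw\le K(t).$$

The function $\pi 1_{[0,s]}$ is nonincreasing. By Proposition 3.1 and (S.5), the load therefore rises by at most

$$\frac1d\int_0^s\pi N\le\frac{\alpha\gamma}4.$$

Combine this with (S.7), (S.8) and $\Lambda-\eta p(s)\le\alpha\gamma/2$. The load is at most

$$1-\alpha\big(\gamma/4-o(1)\big)\le1$$

for small $\mu$. Proposition 3.1 now gives $M-V\le d$. $\square$

### Proof of Proposition 5.2

Take $c=d$. Put $k=N(y)/(1+N(y)U(y))$, $x(t)=kU(t)$ and $x_*=x(y)<1$. Let $F$ be the distribution function on $[0,1]$ with $F(x(t))=t$ for $t\le y$, and $F=y$ on $[x_*,1)$. Take $n$ i.i.d. variables with distribution function $F^{1/n}$.

Let $H(v)=\int_v^1N(F(x))\,dx$. Then $H(x_*)=N(y)(1-x_*)=k$. Since $u'=-Nu^2$ and $u(y)=1$, it follows that $H(x(t))=ku(t)$.

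Backward induction gives $V=v_n$, where $v_0=0$ and

$$v_{j+1}=v_j+\int_{v_j}^1(1-F^{1/n}).$$

As $n\to\infty$, $n\int_v^1(1-F^{1/n})\to H(v)$ uniformly in $v$. Since $H$ is continuous and decreasing, the equation $v'=H(v)$ with $v(0)=0$ has a unique solution, and $v_n$ converges to its value at time $1$. This solution equals $x(t)$ at time $\rho(t)$. Thus $V\to x_*$.

By (S.1), $\int_0^ytu^2\,dt=y-dU(y)$. Hence

$$M-x_*=(1-y)(1-x_*)-k\,(y-dU(y))=(1-x_*)(1-K(y))+dx_*=d .\qquad\square$$
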